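# A sum-of-squares proof for register automata with linear arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lengál, Tan and Wu proved that the invariant and non-zero problems for register automata over the rationals are decidable in exponential time. We give a one-page proof, consisting of one short induction and the Cayley–Hamilton theorem. It needs neither their normal form for runs nor Karr's algorithm. The same recurrence gives their small model property. It also shows that both problems are PSPACE-complete in the bit model, which they proved only for copyless automata.

## 1. The theorem

A *register automaton over the rationals* [1] has a finite set $Q$ of states and $m=k+l$ variables $v=(x,y)\in\mathbb Q^k\times\mathbb Q^l$. The $x_i$ are *control variables* and the $y_i$ are *data variables*. A *configuration* is a pair $(q,v)\in Q\times\mathbb Q^m$, and an initial configuration $(q_0,v_0)$ is given. There are finitely many transitions $(q,\varphi,U,q')$, where:

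- the guard $\varphi(x,d)$ is a Boolean combination of order comparisons among $x_1,\dots,x_k,d$;
- the update $U(v,d)$ is an affine map $\mathbb Q^{m+1}\to\mathbb Q^m$, each of whose first $k$ coordinates is one of $x_1,\dots,x_k,d$.

On reading $d\in\mathbb Q$, the automaton may step from $(q,v)$ to $(q',U(v,d))$ if $\varphi(x,d)$ holds. It may be nondeterministic. A run ending in a final state $q$ outputs $\zeta_q(v)$, where $\zeta_q$ is a given affine function.

The **non-zero problem** asks whether some run outputs a non-zero number. The **invariant problem** asks, given a state $q$ and an affine subspace $H$, whether some $(q,v)$ with $v\notin H$ is reachable. Numbers are written in binary, and $N$ denotes the length of the whole input.

The main theorem of [1] is the following.

**Theorem 1.** *The non-zero and invariant problems are decidable with $(k+1)^{O(k)}N^{O(1)}$ bit operations. In particular, they are in EXPTIME, and in polynomial time for each fixed $k$.*

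### Previous results

Chen, Song and Wu [2] gave an exponential-time algorithm for a subclass. Theorem 1 is due to Chen, Lengál, Tan and Wu [1, Section IV], and theirs is the only earlier proof I know. They also showed that a shortest witness has length at most $|Q|(m+1)2^k(k+1)!$. In the bit model they obtained PSPACE only for *copyless* automata, whose updates neither duplicate nor rescale data variables. PSPACE-hardness comes from ordinary register automata [3]. The later algorithm for weighted register automata [4] concerns a different model, in which input values do not enter the arithmetic.

### What is new

The main contribution is the proof of Theorem 1 in Section 2, which uses no result of [1]. Section 3 compares the two proofs and credits the ingredients. Section 4, which is not needed for Theorem 1, recovers the witness bound and removes the copyless restriction from the PSPACE results.

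## 2. Proof of Theorem 1

We treat both problems at once. Let every state $q$ carry an affine map $\zeta_q:\mathbb Q^m\to\mathbb Q^r$, and call $(q,v)$ *bad* if $\zeta_q(v)\ne0$. We decide whether a bad configuration is reachable. For the non-zero problem, put $\zeta_q=0$ at non-final states. For the invariant problem, write $H$ as a system of equations $\zeta_q(v)=0$, which takes polynomial time, and use the zero map at all other states.

### Step 1. Order types

The *order type* of a tuple records which comparisons hold between its entries. The *type* of a configuration $(q,(x,y))$ is $q$ together with the order type of $x$. Let $S$ be the set of types, so $|S|\le |Q|2^kk!$, and let $s_0$ be the type of $(q_0,v_0)$.

An *edge* $e$ is a transition $(q,\varphi,U,q')$ together with an order type $\sigma$ of $(x,d)$ that makes $\varphi$ true. A step *follows* $e$ if it uses this transition and $(x,d)$ has order type $\sigma$. Every step follows an edge. The control values before and after the step are entries of $(x,d)$, so $e$ determines the types $s$ before and $s'$ after. We write $e:s\to s'$.

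Define the affine map

$$
U_e(v,t)=\begin{cases}
U(v,x_j)&\text{if $\sigma$ says $d=x_j$ for some $j$ (take the least),}\\
U(v,t)&\text{otherwise.}
\end{cases}
$$

It has the following property.

> $(*)$ If $(q,v)$ has type $s$ and $e:s\to s'$, then the steps from $(q,v)$ that follow $e$ lead exactly to the configurations $(q',U_e(v,t))$, where $t$ ranges over an **infinite** set $I_{e,v}\subseteq\mathbb Q$.

In the first case $t$ is ignored, and we take $I_{e,v}=\mathbb Q$. In the second, $\sigma$ selects one of the non-empty open intervals into which $x_1,\dots,x_k$ cut $\mathbb Q$, and we take that interval.

### Step 2. A sum of squares

Let $V$ be the vector space of families $P=(P_s)_{s\in S}$ of rational polynomials in $v$ of degree at most $2$. Define a linear map $L:V\to V$ by

$$
(LP)_s(v)=\sum_{e:\,s\to s'}\Big(P_{s'}\big(U_e(v,0)\big)+P_{s'}\big(U_e(v,1)\big)\Big),\tag{1}
$$

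where the sum is over all edges leaving $s$. Put $P^{(0)}_s(v)=\|\zeta_q(v)\|^2$, where $q$ is the state of $s$ and the norm is Euclidean. Let $P^{(n)}=L^nP^{(0)}$. Since (1) only substitutes affine maps and adds, every $P^{(n)}_s$ is a sum of squares of affine functions.

**Lemma.** *Let $(q,v)$ have type $s$. Then $P^{(n)}_s(v)=0$ if and only if no run of exactly $n$ steps from $(q,v)$ ends in a bad configuration.*

*Proof.* We use induction on $n$. The case $n=0$ is the definition of $P^{(0)}$. For each edge $e:s\to s'$, put
$$g_e(t)=P^{(n)}_{s'}\big(U_e(v,t)\big).$$
This is a sum of squares of affine functions of $t$. So it is non-negative, and if it has two zeros then it vanishes identically. Hence

$$
\begin{aligned}
&\text{no run of $n+1$ steps from $(q,v)$ ends in a bad configuration}\\
&\iff g_e\text{ vanishes on }I_{e,v}\text{ for every $e$ leaving $s$}\\
&\iff g_e(0)=g_e(1)=0\text{ for every $e$ leaving $s$}\\
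&\iff P^{(n+1)}_s(v)=0.
\end{aligned}
$$

The first equivalence is $(*)$ with the induction hypothesis. The second holds because both sides say that every $g_e$ vanishes identically. The third is (1) with non-negativity. ∎

### Step 3. Cayley–Hamilton

By the lemma, a bad configuration is reachable if and only if one of the numbers
$$a_n=(L^nP^{(0)})_{s_0}(v_0),\qquad n\ge0,$$
is non-zero. Let $R=\dim V=|S|\binom{m+2}{2}$. By the Cayley–Hamilton theorem, every power of $L$ is a linear combination of $L^0,\dots,L^{R-1}$. Thus every $a_n$ is a linear combination of $a_0,\dots,a_{R-1}$, and the algorithm is:

> **Compute $a_0,\dots,a_{R-1}$, and answer yes if and only if one of them is non-zero.**

It remains to count bit operations. Every order type of $(x,d)$ occurs in $\{0,\dots,k\}^{k+1}$. So there are at most $N(k+1)^{k+1}$ edges, and we list them by evaluating the guards on these tuples.

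Let $D\le 2^N$ be the product of all denominators in the input. In the monomial basis, the matrix $D^2L$ and the vector $D^2P^{(0)}$ have integer entries of $N^{O(1)}$ bits, read off from their definitions. Each multiplication by $D^2L$ adds $N^{O(1)}$ bits to the entries of a vector, and we multiply fewer than $R$ times. The total cost is polynomial in $N$, $R$ and the number of edges, hence $(k+1)^{O(k)}N^{O(1)}$. This proves Theorem 1. ∎

## 3. Comparison with the original proof

Both proofs use order types and the fact that an affine function of one variable with two zeros vanishes identically. The proof in [1] then has three stages.

1. It proves a normal form for witnessing runs. Each input is replaced by a stored value, by $\min x-1$ or $\min x-2$, by $\max x+1$ or $\max x+2$, or by one of the two trisection points of a gap. The proof is an induction with four cases that maintains five conditions while pulling an affine space back along the run.
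2. It builds an affine program with the corresponding seven kinds of update.
3. It invokes Karr's algorithm [5, 6], which computes the affine hulls of the reachable sets by repeated tests of affine independence.

A separate reduction then handles the invariant problem.

The first two stages are needed because the test inputs in [1] must satisfy the guards. Our test values $0$ and $1$ need not satisfy them, and $(q',U_e(v,0))$ need not have type $s'$. This is harmless because $P^{(n)}_{s'}$ is a polynomial on all of $\mathbb Q^m$, while the induction hypothesis is applied only to true successors. So no run is ever rewritten, and bounded and unbounded gaps need no separate treatment.

The third stage disappears because squares cannot cancel. All branches can be added into the single matrix $L$, and the algorithm just multiplies a vector by it.

The individual devices have precedents. Müller-Olm and Seidl [6, 7] replace an *unguarded* unknown value by $0$ and $1$ in affine programs. Summing squares over all words is a known zeroness test for weighted automata over a *finite* alphabet; see Tzeng [8] and Kiefer [9, Section 5]. The lemma shows that together they are exact for order-guarded rational inputs.

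## 4. Further consequences

### The small model property

**Theorem 2.** *If a bad configuration is reachable, then one is reachable in fewer than $B=|S|(m+1)\le |Q|(m+1)2^kk!$ steps.*

*Proof.* Let
$$Z^n_s=\{v\in\mathbb Q^m: P^{(i)}_s(v)=0\text{ for all }i<n\}.$$
A sum of squares vanishes only when each term does, so $Z^n_s$ is an affine subspace or empty. These sets decrease with $n$. By (1),
$$
Z^{n+1}_s=\{v: P^{(0)}_s(v)=0,\text{ and }U_e(v,0),U_e(v,1)\in Z^n_{s'}\text{ for all }e:s\to s'\}.
$$
So once two consecutive families $(Z^n_s)_{s\in S}$ agree, all later ones agree.

With $\dim\emptyset=-1$, the non-negative integer $\sum_s(1+\dim Z^n_s)$ starts at $B$ and drops whenever the family changes. The family is therefore constant from $n=B$ on. Hence $a_0=\dots=a_{B-1}=0$ forces every $a_n$ to vanish, and the lemma finishes the proof. ∎

### Polynomial space

We use the standard device of computing modulo a small prime, together with two classical facts:

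- Savitch's theorem [10]: NPSPACE = PSPACE.
- Chebyshev's bound [11, Chapter XXII]: for some constant $c>0$ and all $X\ge2$, the product of the primes up to $X$ is at least $2^{cX}$. Consequently, for every non-zero integer of $b$ bits, some prime $p=O(b)$ does not divide it.

**Theorem 3.** *The non-zero and invariant problems are PSPACE-complete in the bit model, for arbitrary register automata over the rationals.*

*Proof.* A *test* of length $n$ is a path of edges $e_1,\dots,e_n$ starting at $s_0$, together with bits $t_1,\dots,t_n\in\{0,1\}$. Put $v_i=U_{e_i}(v_{i-1},t_i)$. The *value* of the test is $\zeta_q(v_n)$, where $q$ is the state at the end of the path.

Unfolding (1) shows that $a_n$ is the sum of the squared norms of the values of all tests of length $n$. So a test with non-zero value certifies a yes-instance. By Step 3, every yes-instance has such a test of length $n<R\le 2^{N^{O(1)}}$.

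The algorithm guesses a prime $p$ of $N^{O(1)}$ bits that does not divide $D$, and checks primality by trial division. It then guesses a test one edge and one bit at a time. It stores only the current endpoint of the path and $v_i\bmod p$. It accepts if the value of the test is non-zero modulo $p$. This takes polynomial space.

*Soundness.* All the numbers lie in $\mathbb Z[1/D]$, on which reduction modulo $p$ is a ring homomorphism. A value that is non-zero modulo $p$ is therefore non-zero.

*Completeness.* Take a test of length $n<R$ whose value has a non-zero coordinate $z$. It is obtained from $v_0$ by applying $n+1$ affine maps. Their coefficients, like the entries of $v_0$, lie in $D^{-1}\mathbb Z$ and have $N^{O(1)}$ bits. So $K=D^{n+2}z$ is a non-zero integer of at most $(n+1)N^{O(1)}\le2^{N^{O(1)}}$ bits. By Chebyshev's bound, some prime $p$ of $N^{O(1)}$ bits does not divide $DK$. With this prime and this test, the algorithm accepts.

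Savitch's theorem now gives membership in PSPACE.

For hardness, non-emptiness of ordinary register automata is PSPACE-hard [3]. It is the special case of the non-zero problem with constant output $1$. It is also a special case of the invariant problem: use a single final state, one data variable $y$ that is always $1$, and $H=\{y=0\}$. ∎

### Equivalence and commutativity

Two automata are *equivalent* if they have the same outputs on every word. An automaton is *commutative* if permuting a word never changes its outputs. It is *deterministic* if distinct transitions from the same state have disjoint guards. For deterministic automata, [1, Section V] places both problems in EXPTIME and proves them PSPACE-hard.

**Corollary 4.** *Equivalence and commutativity of deterministic register automata over the rationals are in PSPACE, and hence PSPACE-complete.*

*Proof.* Add a non-final sink so that every word has exactly one run. Define the *result* of a run to be $(1,\text{output})$ in a final state and $(0,0)$ elsewhere.

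For equivalence, run the two automata side by side, and let $\zeta$ be the difference of their results.

For commutativity, it suffices to compare the results on all pairs of words $u\,d\,d'\,w$ and $u\,d'\,d\,w$, since adjacent transpositions generate all permutations. Run two copies of the automaton side by side, with $\zeta$ again the difference of their results. At one nondeterministically chosen position, both copies wait while the letter $d$ is stored in an extra control variable. On the next letter $d'$, one copy processes $dd'$ and the other processes $d'd$. Two consecutive transitions compose into one by substitution. The guard remains a combination of order comparisons, because control values are only copied.

Both constructions have polynomial size, and a bad configuration is reachable exactly when the property fails. Apply the algorithm of Theorem 3. ∎
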